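\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sO}{\widetilde{\mathcal{O}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[1]{$\mathbf{H_{#1}}$}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\framed}[1]{\begin{center}\fbox{\begin{minipage}{14.8cm}#1\end{minipage}}\end{center}}

\theoremstyle{definition}
\newtheorem{pbm}{Problem}
\newtheorem{algo}{Algorithm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
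\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Multivariate Interpolation with Multiplicities and Two-Level Toeplitz Systems below the Displacement Rank Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Guruswami-Sudan decoder computes a bivariate polynomial of $Y$-degree at most $\ell$ with $n$ prescribed zeros of multiplicity $m$. Since the work of Chowdhury, Jeannerod, Neiger, Schost, and Villard, the best known cost for this step has been $\sO(\ell^{\omega-1}m^2n)$, where $\omega$ is an exponent for matrix multiplication. We show that for every $\omega>2$ there is a $\delta>0$ such that a probabilistic algorithm performs it in $\sO(\ell^{\omega-1-\delta}m^2n)$ operations, over any field and for arbitrary points. The same saving holds for any fixed number of variables and for distinct multiplicities. It comes from a new solver for two-level Toeplitz systems, whose exponent in the size of the system is strictly less than the $(\omega+1)/2$ given by displacement rank methods. The constant $\delta$ is effective but very small.
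\end{abstract}

\section{Introduction}

\paragraph{Problems.}
Let $\K$ be a field; costs are counted in operations in $\K$. We study the interpolation problem behind the list-decoding of Reed-Solomon, Parvaresh-Vardy, and folded Reed-Solomon codes, in the form given to it by Chowdhury, Jeannerod, Neiger, Schost, and Villard~\cite{CJNSV}.

\framed{\begin{pbm}\label{pbm:interp}\textsc{MultivariateInterpolation}

\medskip\noindent\emph{Input:} positive integers $s,\ell,n,m_1,\dots,m_n$, integers $b,k_1,\dots,k_s$, and $n$ points of $\K^{s+1}$ with pairwise distinct first coordinates.

\medskip\noindent\emph{Output:} if there is one, a nonzero $Q\in\K[X,Y_1,\dots,Y_s]$ such that
\begin{enumerate}[(i)]
\item each monomial $X^iY_1^{j_1}\cdots Y_s^{j_s}$ of $Q$ satisfies $j_1+\dots+j_s\le\ell$ and $i+j_1k_1+\dots+j_sk_s<b$;
\item for all $i$, the $i$th point is a zero of $Q$ of multiplicity at least $m_i$.
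\end{enumerate}
\end{pbm}}

We work under the first two assumptions of~\cite{CJNSV}:
\[
\text{\hyp1: } m:=\max_i m_i\le\ell,\qquad\qquad
\text{\hyp2: } b>0\text{ and } b>\ell\max_j k_j .
\]
Then $Q$ has $\varrho$ unknown coefficients in $\K[X]$ and (ii) consists of $M$ linear equations over $\K$, where
\[
\varrho=\binom{s+\ell}{s},\qquad M=\sum_{1\le i\le n}\binom{s+m_i}{s+1}.
\]

The algorithm of~\cite{CJNSV} exploits the structure that multiplication by $X$ gives to this linear system. We also use multiplication by $Y_1$, and this leads to Problem~\ref{pbm:toep}. A \emph{generalized inverse} of a matrix $A$ is a matrix $G$ such that $AGA=A$. Vectors are rows, and kernels and images are those of $u\mapsto uA$. Thus $gG$ solves $uA=g$ whenever a solution exists, and the kernel of $A$ is the image of $\Id-AG$.

\framed{\begin{pbm}\label{pbm:toep}\textsc{TwoLevelToeplitzSystem}

\medskip\noindent\emph{Input:} positive integers $r,a,h$ and an $r\times r$ matrix $F$ of Laurent polynomials in $X,Y$ with exponents in $(-a,a)\times(-h,h)$. They define the matrix $A$ of order $rah$, indexed by $[0,r)\times[0,a)\times[0,h)$, whose entry in row $(c,i,j)$ and column $(c',i',j')$ is the coefficient of $X^{i'-i}Y^{j'-j}$ in $F_{c,c'}$.

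\medskip\noindent\emph{Output:} a data structure for multiplying vectors by $G$ and $G^T$, for some generalized inverse $G$ of $A$.
\end{pbm}}

\paragraph{Main complexity results and applications.}
We fix $\omega\in(2,3]$ such that matrices of order $N$ can be multiplied in $\OO(N^\omega)$ ring operations, and write $\sO$ when polylogarithmic factors are omitted.

\begin{thm}\label{thm:interp}
There is a $\delta>0$, depending only on $\omega$, with the following property. Fix $s$, assume \hyp1 and \hyp2, and let $\tau=\min(\ell,\lceil M/\varrho\rceil)$. A probabilistic algorithm solves Problem~\ref{pbm:interp}, or reports that it has no solution, using
\[
\sO\big(\varrho^{\omega-1}M\,\tau^{-\delta}\big)
\]
operations in $\K$. If the weights $k_1,\dots,k_s$ are positive, the bound holds with $\tau=\ell$. A returned polynomial is always a solution; if a solution exists, one is returned with probability at least $1/2$.
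\end{thm}

For the Guruswami-Sudan algorithm this gives $\sO(\ell^{\omega-1-\delta}m^2n)$; see Section~\ref{sec:appl}. Theorem~\ref{thm:interp} follows, with $\delta=\delta_0/4$, from our result on Problem~\ref{pbm:toep}.

\begin{thm}\label{thm:toep}
There is a $\delta_0\in(0,\omega-2]$, depending only on $\omega$, such that a probabilistic algorithm solves Problem~\ref{pbm:toep} with probability at least $1/2$ using
\[
\sO\big(r^\omega h^{\omega-\delta_0}a\big)
\]
operations in $\K$. The same bound holds for multiplying $r$ vectors by $G$ or $G^T$.
\end{thm}

Neither theorem assumes that the input is generic. One value of $\delta_0$ serves for all $\omega$ in $[\omega_0,3]$, for any $\omega_0>2$. Hence the improvement survives any progress on matrix multiplication that leaves its exponent above $2$. On the other hand, $\delta_0$ is very small and we have not tried to optimize it. The gain is polynomial when $\tau$ grows like a power of $M$, and we claim no practical speedup.

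The algorithms make polynomially many random choices, each of which has to avoid a hypersurface of polynomially bounded degree. By the Zippel-Schwartz lemma, sampling from a set of polynomial size makes the overall failure probability smaller than any prescribed inverse polynomial. Statements about random objects below are understood outside these hypersurfaces. If $\K$ is too small, we work in an extension of logarithmic degree. A generalized inverse descends to $\K$ by applying a $\K$-linear projection onto $\K$ to its entries, and a kernel vector descends by taking a nonzero component in a basis of the extension.

\paragraph{Comparison with previous work.}
The bound $\sO(\varrho^{\omega-1}M)$ is the main theorem of~\cite{CJNSV}, where earlier algorithms are surveyed. It rests on the solver of Bostan, Jeannerod, and Schost~\cite{BJS}, which handles order $N$ and displacement rank $\alpha$ in $\sO(\alpha^{\omega-1}N)$ operations. Later work removed a logarithmic factor from that solver~\cite{BJMS} and made it deterministic~\cite{KN}. Polynomial matrix algorithms now reach the same bound for Problem~\ref{pbm:interp} deterministically, and return a whole basis of the interpolation module~\cite{JNSV16,JNSV17,Neiger}. None of these lowers the exponent; see Table~\ref{tab}. Like the algorithm of~\cite{CJNSV}, ours is randomized and returns one solution.

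\begin{table}[ht]
\centering
\caption{Costs for $s=1$, $k_1\ge1$, and equal multiplicities}\label{tab}\medskip
\begin{tabular}{|l|c|l|}\hline
Cohn-Heninger~\cite{CH} & $\sO(\ell^{\omega}mn)$ & lattice reduction\\
Chowdhury et al.~\cite{CJNSV} & $\sO(\ell^{\omega-1}m^2n)$ & Toeplitz-like system\\
Jeannerod et al.~\cite{JNSV16,JNSV17} & $\sO(\ell^{\omega-1}m^2n)$ & interpolation basis\\
\emph{This paper} & $\sO(\ell^{\omega-1-\delta}m^2n)$ & two-level Toeplitz system\\\hline
\end{tabular}
\end{table}

For simple points over finite fields, Mohapatra~\cite{Moh} interpolates in nearly quadratic time by Wiedemann's method. That approach is preferable when $\varrho^{\omega-1}$ is much larger than $M$, as can happen with many variables, but it does not improve on $\varrho^{\omega-1}M$ in the bivariate setting of Table~\ref{tab}.

The matrix of Problem~\ref{pbm:toep} has displacement rank $\OO(rh)$, so the solvers above take $\sO(r^\omega h^\omega a)$ operations. For a single two-level Toeplitz matrix of order $N=a^2=h^2$, this is $\sO(N^{(\omega+1)/2})$. Using both levels in a superfast solver was posed as a challenge by Khalil, Mourrain, and Schatzman~\cite{KMS}. We know of no earlier exact algorithm with a smaller exponent.

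Several ingredients have antecedents. Khichane and Neiger~\cite{KN} split a Toeplitz-like system into a vector approximation problem and a simultaneous one, and the two transitions in each stage of Algorithm~\ref{algo:div} play similar roles. Representing a bivariate module by a few polynomials and their shifts, at dyadic scales, is an idea of van der Hoeven and Larrieu~\cite{HL}; see also~\cite{NRS}. Recursion on the rank is familiar in lattice reduction~\cite{AEPS,KEF}.

\paragraph{Outline of the paper.}
Section~\ref{sec:tools} shows how to compute with two-level structured matrices up to errors of small rank, and how to correct these errors. Section~\ref{sec:red} deduces Theorem~\ref{thm:interp} from Theorem~\ref{thm:toep}, which is proved in Section~\ref{sec:solve}. Section~\ref{sec:appl} gives applications.

The saving arises as follows. We introduce the unknown polynomials a few at a time. When a fraction $x$ of them is present, the next elimination step reduces to two problems whose displacement rank is only $x$ times the original one. Summing over the steps, the classical cost is multiplied by about $2\int_0^1x^{\omega-1}dx=2/\omega<1$, and we recurse. For a general Toeplitz-like matrix, forming the subproblems would cost as much as solving the system. With a second level of structure, each subproblem is determined by few vectors, and this remains true for a number of recursion levels proportional to $\log h$.

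\section{Computing with two-level structured matrices}\label{sec:tools}

\subsection{Mosaic matrices and circuits}

We identify $(i,j)\in\Z^2$ with $X^iY^j$. A \emph{box} is a product of two integer intervals. Their cardinalities are its \emph{length} and \emph{height}, and its lower left point is its \emph{corner}. A \emph{layout} $\bB$ is a finite sequence of boxes, and its \emph{area} $|\bB|$ is the sum of their cardinalities. We write $\K^{\bB}$ for the space of vectors of Laurent polynomials whose $c$th entry is supported in the $c$th box, and $[u]_{\bB}$ for the truncation of $u$ to $\bB$. The \emph{mosaic matrix} from $\bB$ to $\bC$ with \emph{symbol} $F$ is the map
\[
\K^{\bB}\to\K^{\bC},\qquad u\mapsto[uF]_{\bC}.
\]
It is \emph{random} if the coefficients of $F$ that affect it are chosen independently at random. A mosaic matrix remains mosaic when boxes are translated or cut into smaller boxes. Its transpose is the mosaic matrix from $-\bC$ to $-\bB$ with symbol $F^T$.

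Fix a box $D=[0,a)\times[0,h)$, whose translates we call \emph{tiles}, and write $\zeta D=[0,\zeta a)\times[0,\zeta h)$. A layout is \emph{$D$-aligned} if its lengths are multiples of $a$ and its heights are multiples of $h$. Its \emph{$D$-weight} is
\[
(\text{sum of the lengths})/a+(\text{sum of the heights})/h .
\]
The $\zeta D$-weight is $1/\zeta$ times the $D$-weight, and a $D$-aligned layout of area $r|D|$ has $D$-weight at most $2r$. A mosaic matrix between $D$-aligned layouts of area at most $r|D|$ becomes, after cutting into tiles and padding with zero blocks, an instance of Problem~\ref{pbm:toep}. We say that it has \emph{format} $(r,D)$. Multiplying it by $r$ vectors is one product of polynomial matrices, and costs $\sO(r^\omega|D|)$ by Kronecker substitution and~\cite{CK}.

A \emph{circuit} is a sequence of layouts $\bB_0,\dots,\bB_c$, its \emph{registers}, with mosaic matrices $T_{j,i}$ from $\bB_j$ to $\bB_i$ for $j<i$. It computes the map $u_0\mapsto u_c$, where $u_i=\sum_{j<i}u_jT_{j,i}$. Its area and weight are the sums of those of its registers, and it is $D$-aligned if they all are. Sums, products, and transposes of such maps are computed by circuits, and areas and weights add up to within a constant factor. All our circuits have at most logarithmically many registers. Thus a $D$-aligned circuit of area $r|D|$ is applied to $r$ vectors in $\sO(r^\omega|D|)$ operations.

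The weight measures how far truncation is from commuting with multiplication. The \emph{inner $D$-rim} of a box $B$ is the union of its first $a$ columns and its lowest $h$ rows. Its \emph{outer $D$-rim} is the set of points gained by extending $B$ by $a$ to the right and by $h$ upwards. For $\lambda\in\K^D$ and any $g$,
\begin{equation}\label{eq:rim}
[\lambda g]_B-\lambda[g]_B=\big[\lambda(g-[g]_B)\big]_{\text{inner rim}}-\big[\lambda[g]_B\big]_{\text{outer rim}}.
\end{equation}

The next lemma is a two-level form of the Toeplitz preconditioning of Kaltofen and Saunders~\cite{KS}.

\begin{lem}\label{lem:random}
On a given subspace $\mathcal U$ of $\K^{\bB}$, a random mosaic matrix from $\bB$ to $\bC$ has rank $\min(\dim\mathcal U,|\bC|)$.
\end{lem}
\begin{proof}
Label the point $p$ of the $c$th box of $\bB$ by $x=(c,0,-p)\in\Z^4$, and the point $p'$ of the $c'$th box of $\bC$ by $y=(0,c',p')$. The generic mosaic matrix is $(\xi_{x+y})$, with independent indeterminates $\xi_z$. Order $\Z^4$ lexicographically, and the monomials in the $\xi_z$ lexicographically with larger indices first.

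In the minor with rows $x_1<\dots<x_d$ and columns $y_1<\dots<y_d$, the largest indeterminate is $\xi_{x_d+y_d}$, and it occurs in one entry only. By induction the leading monomial is $\prod_i\xi_{x_i+y_i}$. For fixed columns this monomial determines the rows, so these minors are linearly independent. By the Cauchy-Binet formula, the determinant of $d$ given independent vectors multiplied by these $d$ columns is a nonzero polynomial of degree $d$.
\end{proof}

Let $S_1$ and $S_2$ be random mosaic matrices with at least $\rank E$ rows and columns, respectively. By the lemma and its transpose, $S_1$ is injective on the column space of $E$, and $S_2$ on its row space. They can therefore be cancelled in the identity that defines a generalized inverse:
\begin{equation}\label{eq:condense}
\text{if $G$ is a generalized inverse of $S_1ES_2$, then $S_2GS_1$ is one of $E$.}
\end{equation}

A \emph{generator of length $\alpha$} for $A$ is a factorization of $A-\mathcal ZA\mathcal Z^T$ through $\K^\alpha$, where $\mathcal Z$ denotes down-shift matrices. An $\alpha\times\alpha$ array of Toeplitz blocks has a generator of length $2\alpha$, read off the borders of its blocks. In the next statement the inequalities on dimensions can always be arranged by padding.

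\begin{prop}\label{prop:known}
Let $A\in\K^{N\times N'}$ be given by a generator of length $\alpha\le N\le N'$.
\begin{enumerate}[(a)]
\item The product of $A$ or $A^T$ by $\beta\le\alpha$ vectors costs $\sO(\beta^{\omega-2}\alpha N')$.
\item A probabilistic algorithm finds a generalized inverse of $A$, in a form for which the bound in (a) holds, using $\sO(\alpha^{\omega-1}N+\alpha N')$ operations.
\end{enumerate}
\end{prop}
\begin{proof}
The first main theorem of~\cite{BJMS} gives (a). It also gives a generator for the inverse of a square matrix, or detects that it is singular, in $\sO(\alpha^{\omega-1}N)$ operations. For (b), take $S_1,S_2$ Toeplitz in~\eqref{eq:condense}, and find by binary search the largest order for which $S_1ES_2$ is invertible, with $E=A$. This order is $\rank A$. A generator of length $\alpha+\OO(1)$ for $S_1AS_2$ costs $\sO(\alpha N')$ by the product rule for generators~\cite{Pan}.
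\end{proof}

\subsection{Correcting errors of small rank}

When the input of a circuit consists of small tiles, only the rims of its registers need to be kept as unknowns.

\begin{lem}\label{lem:compress}
Let $C$ be computed by a $D$-aligned circuit of $D$-weight $w$ and area at most $r|D|$, whose input register consists of copies of $D$. In $\sO(r^\omega|D|)$ operations one can find $\OO(w)$ vectors $f_t$ and mosaic matrices $T,N$ between copies of $D$, with $N$ nilpotent, having the following property. Extend an input $\lambda'$ to the family $(\lambda_t)_t=(\lambda',\lambda'')$ of elements of $\K^D$ defined by
\begin{equation}\label{eq:internal}
\lambda''=\lambda'T+\lambda''N .
\end{equation}
Then $\lambda'C=\sum_t\lambda_tf_t$. Each $f_t$ is supported in the output register and its outer rims.
\end{lem}
\begin{proof}
Cut the rims of all registers but the first into tiles; there are at most $3w$ of them. The indices $t$ are the corners of these tiles and of the input tiles, viewed as monomial vectors. We construct inductively an identity $u_i=\sum_t\lambda_tf_{t,i}$, starting from $f_{t,0}=t$ for the input tiles.

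If $F_{j,i}$ is the symbol of $T_{j,i}$, then $u_i=[\sum_t\lambda_tg_t]_{\bB_i}$ with $g_t=\sum_{j<i}f_{t,j}F_{j,i}$. Set $f_{t,i}=[g_t]_{\bB_i}$ for the indices already introduced. By~\eqref{eq:rim}, the difference $u_i-\sum_t\lambda_tf_{t,i}$ is supported on the rims of $\bB_i$, and its part on a rim tile with corner $t'$ is a mosaic function of the earlier $\lambda_t$. Write this part as $\lambda_{t'}t'$, and set $f_{t',i}=t'$ and $f_{t',j}=0$ for $j<i$. This restores the identity and defines $T$ and a strictly block triangular $N$. The $g_t$ are needed only within one tile of $\bB_i$, so each pair of registers costs $\sO(r^\omega|D|)$.
\end{proof}

\begin{lem}\label{lem:correct}
Let $E$ be computed by a $D$-aligned circuit of $D$-weight $w$, and let $\nu\ge1$. One instance of Problem~\ref{pbm:toep} of format $(\OO(w+\nu),D)$ yields a matrix $G_E$ of rank at most $\nu|D|$, which is a generalized inverse of $E$ if $\rank E\le\nu|D|$. If moreover $E=A-ALA$, then
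\begin{equation}\label{eq:mccoy}
L+(\Id-LA)\,G_E\,(\Id-AL)
\end{equation}
is a generalized inverse of $A$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:compress} to $C=S_1ES_2$, where the rows of $S_1$ and the columns of $S_2$ are indexed by $\nu$ copies of $D$. The output $\sum_t\lambda_tf_t$ equals its truncation to these tiles, so it is $\lambda'U+\lambda''V$ with $U,V$ mosaic. Thus $C=U-T(N-\Id)^{-1}V$ is a Schur complement in
\[
Z=\begin{bmatrix}U&T\\V&N-\Id\end{bmatrix}
=\begin{bmatrix}\Id&*\\0&\Id\end{bmatrix}
\begin{bmatrix}C&0\\0&N-\Id\end{bmatrix}
\begin{bmatrix}\Id&0\\ *&\Id\end{bmatrix}.
\]
The matrix $Z$ has the required format. By this factorization, the upper left block of any generalized inverse of $Z$ is one of $C$, and~\eqref{eq:condense} gives $G_E$. Formula~\eqref{eq:mccoy} is McCoy's identity from the theory of regular rings: multiplying it by $A$ on both sides gives $ALA+EG_EE=A$.
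\end{proof}

Note that applying~\eqref{eq:mccoy} to a set of vectors uses the generalized inverse of $Z$ only once.

\subsection{Approximating an inverse by a circuit}

Lemma~\ref{lem:correct} turns an approximate inverse given by a circuit into an exact one. We also need the converse, with a weight that grows only logarithmically with the accuracy.

Let $A$ be a surjective mosaic matrix from $\bR$ to $\bW$, with symbol $F$ and generalized inverse $G$. A \emph{row monomial} is a vector with one entry per box of $\bR$, all zero except for one monomial, which need not lie in its box. A \emph{column monomial} is a monomial vector in $\K^{\bW}$. We set
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_t&=[tF]_{\bW}\,G,& z_t&=tF-\rho_tF&&\text{for a row monomial $t$,}\\
\rho_t&=tG,& z_t&=t-\rho_tF&&\text{for a column monomial $t$.}
\end{aligned}
\end{equation}
In both cases $\rho_t\in\K^{\bR}$ and $[z_t]_{\bW}=0$.

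\begin{lem}\label{lem:approx}
Let $e\ge1$. Assume that $\bR$ and $\bW$ are $2^{-e}D$-aligned, of $D$-weight at most $r$ and area at most $r|D|$, and that $\bR$ has at most $r$ boxes. From $\OO(e2^er)$ of the vectors $\rho_t$ one obtains a $2^{-e}D$-aligned circuit $P$ with $\OO(e)$ registers, $D$-weight $\OO(er)$, and area $\OO(er|D|)$, such that
\[
\rank(PA-\Id)=\OO(2^{-e}r|D|).
\]
\end{lem}
\begin{proof}
A \emph{residual} is a pair $(o,g)$, where $o$ is a combination of row monomials and $g\in\K^{\bW}$. Its \emph{value} is $[oF]_{\bW}+g$. On input $g$, the circuit starts with the residual $(0,g)$ and the output $u=0$. It keeps the value of the residual equal to the input minus $uA$.

In round $i=0,\dots,e$, the region carrying the residual is cut into boxes whose sides are at most those of $2^{-i}D$; these boxes form one register. The residual is then $\sum_t\lambda_tt$, where $t$ runs over their corners and $\lambda_t\in\K^{2^{-i}D}$. Put $v=\sum_t\lambda_t\rho_t$. By~\eqref{eq:rho}, the value of the residual is
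\[
[vF]_{\bW}+\Big[\sum_t\lambda_tz_t\Big]_{\bW}.
\]
We add $[v]_{\bR}$ to $u$ and take $(v-[v]_{\bR},[\sum_t\lambda_tz_t]_{\bW})$ as the new residual. These are mosaic functions of the $\lambda_t$. The new residual lies on the outer $2^{-i}D$-rims of $\bR$ and the inner $2^{-i}D$-rims of $\bW$. After round $e$ these rims have area $\OO(2^{-e}r|D|)$, which bounds the rank of $PA-\Id$.

It remains to bound the weights. Cutting $\bW$ in round $0$ adds at most $2|\bW|/|D|$ to its $D$-weight. Next consider a box of length $l$ and height $h'$. The bottom strip of its inner $2^{-i}D$-rim is cut in round $i+1$ into boxes of total length at most $2l$ and total height
\[
\lceil 2^{i+1}l/a\rceil\min(h',2^{-i}h)\le h'+2lh/a .
\]
The left strip is symmetric, so the inner rim of a box of weight $w$ contributes $\OO(w)$. The same count gives $\OO(w+1)$ for an outer rim. Hence each round has weight $\OO(r)$. Its boxes are no larger than $D$ and no smaller than $2^{-e}D$, so it has area $\OO(r|D|)$ and $\OO(2^er)$ corners.
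\end{proof}

Besides the $\rho_t$, the construction needs the $z_t$ only on the boxes that enter these symbols. It costs $\sO((4^er)^\omega4^{-e}|D|)$ when the boxes of $\bW$ are at least as large as $D$. In general there are $\OO(2^er)$ boxes, and each $z_t$ is needed within one copy of $D$ of them. This is a product in format $(\OO(e2^er),D)$, which fits in the same bound.

\section{Reducing Problem~\ref{pbm:interp} to Problem~\ref{pbm:toep}}\label{sec:red}

In this section we assume Theorem~\ref{thm:toep} and prove Theorem~\ref{thm:interp}; constants may depend on $s$. We replace the conditions of Problem~\ref{pbm:interp} by a mosaic system with almost the same solutions, and then impose the few missing conditions by Proposition~\ref{prop:known}. For bounded $\tau$ the theorem is that of~\cite{CJNSV}, so we assume that $\tau$ is large.

\paragraph{The vanishing condition.}
We use multi-indices, and write $Q^{[\bi]}$ for the Hasse derivative in $\bY=(Y_1,\dots,Y_s)$. Let $x_1,\dots,x_n$ be the first coordinates of the points, and let $R_1,\dots,R_s\in\K[X]$ interpolate their other coordinates. For $|\bi|<m$ put $P_{\bi}=\prod_j(X-x_j)^{\max(0,m_j-|\bi|)}$, and define
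\[
\kappa(Q)=\big(Q^{[\bi]}(X,R_1,\dots,R_s)\bmod P_{\bi}\big)_{|\bi|<m}\in\K^M .
\]
We use three facts from~\cite[Sections~2 and~3.3]{CJNSV}.
\begin{itemize}
\item The kernel of $\kappa$ is the ideal $\mathcal I$ of polynomials that satisfy (ii).
\item The vectors $\kappa(\bY^{\bj})$ with $|\bj|=\OO(\ell)$ can be computed in $\sO(\varrho M)$ operations.
\item Given $\kappa(g_1),\dots,\kappa(g_\nu)$ and degree bounds of sum $N$, a generator of length at most $\varrho+\nu$ for the map $(Q_j)\mapsto\kappa(\sum_jQ_j(X)g_j)$ costs $\sO(\nu M+\varrho N)$.
\end{itemize}
The last bound is the one obtained in the proof given there, before it is simplified using $N\le M+1$. Also, $\kappa(Y_1Q)$ is obtained from $\kappa(Q)$ in $\sO(M)$ operations. Indeed, for $\bi'=\bi-(1,0,\dots,0)$ we have $(Y_1Q)^{[\bi]}=Y_1Q^{[\bi]}+Q^{[\bi']}$ and $P_{\bi}$ divides $P_{\bi'}$; the second term is absent if $i_1=0$.

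\paragraph{The degree conditions.}
Let $c=\lfloor(s+1)M/\varrho\rfloor+1$, let $\mathcal R$ be the set of monomials allowed by (i) that have $X$-degree less than $c$, and let $\mathcal Q$ be the space of elements of $\mathcal I$ supported on $\mathcal R$. If Problem~\ref{pbm:interp} has a solution, then $\mathcal Q\ne0$. To see this, note that by \hyp2 the affine function $N_{\bj}=b-\sum_ij_ik_i$ is positive on the simplex $|\bj|\le\ell$. If it never exceeds $c$, no monomial was removed. Otherwise it exceeds $c$ at a vertex, and $\min(c,N_{\bj})$ is at least $c$ times the barycentric coordinate of $\bj$ for that vertex. By symmetry this coordinate has mean $1/(s+1)$, so $|\mathcal R|\ge c\varrho/(s+1)>M$.

Let $a\ge4c$ and $h\ge4(\ell+1)$ be the least such powers of two, and put $D=[0,a)\times[0,h)$, $q=h^{s-1}$, and $Y=Y_1$. We view a polynomial as a vector of $q$ polynomials in $X,Y$, its \emph{slices}, indexed by $0\le j_2,\dots,j_s<h$. Let $\bB$ consist of $q$ copies of $D$. Finally choose $\eps=2^{-e}\le1/8$ so that
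\[
qh=\Theta(\varrho),\qquad|\bB|=\Theta(M),\qquad\eps=\Theta(\tau^{-\delta_0/4}).
\]
Since $a,h\ge\tau$, both $\eps a$ and $\eps h$ are integers.

\begin{lem}\label{lem:relax}
In $\sO((q/\eps)^{\omega-2}\varrho M)$ operations one can construct a mosaic matrix $H$ from $\bB$ to an $\eps D$-aligned layout of $D$-weight $\OO(eq)$ and area $\OO(M)$, such that $\mathcal Q$ is a subspace of $\ker H$ of codimension $\OO(\eps M)$.
\end{lem}
\begin{proof}
Call \emph{cells of level $i$} the $4^i$ translates of $2^{-i}D$ that partition $D$. If a subset of $D$ is closed under division, each diagonal of cells contains at most one cell that meets both the set and its complement. There are thus fewer than $2^{i+1}$ such cells of level $i$. Hence the maximal cells of level at most $e$ contained in the set number at most $2^{i+2}$ at level $i$, and they miss at most $2\eps|D|$ of its points. A slice of $\mathcal R$ is the intersection of two such sets, one of them possibly reflected. Up to a factor $2$, the same bounds therefore hold for its complement.

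We take $H=[H_1\ H_2]$. The matrix $H_1$ extracts the coefficients on the maximal cells of level at most $e$ that are disjoint from $\mathcal R$. Its kernel is spanned by $\mathcal R$ and $\OO(\eps M)$ other monomials. All of these lie in
\[
\mathcal D=\{X^i\bY^{\bj}: i/a+|\bj|/h<1\}\subseteq\bB .
\]
For $H_2$, choose for each $i\le e$ a set of $2^{i+2}q$ random linear forms $\phi$ on $\K^M$, and map $Q$ to all the values $\phi(\kappa(X^xY^yQ))$ with $(x,y)\in2^{-i}D$. This is a mosaic matrix with column boxes $-2^{-i}D$, and it vanishes on $\mathcal I$. Its symbol consists of the values of the $\OO(q/\eps)$ forms $\phi\circ\kappa$ on monomials of degree $\OO(a)$ in $X$ and $\OO(h)$ in $\bY$. Proposition~\ref{prop:known}(a) gives the cost, and summing over the levels gives the weight and the area.

It remains to show that on the span of $\mathcal D$, the rank of $H_2$ is at least that of $\kappa$ minus $\OO(\eps M)$. It suffices to do so for one choice of the forms. Take a monomial order that refines $i/a+|\bj|/h$, and let $\mathcal S$ be the set of standard monomials of $\mathcal I$ in $\mathcal D$. As $\mathcal D$ is an initial segment, the rank of $\kappa$ on its span is $|\mathcal S|$. Each slice of $\mathcal S$ is closed under division, so the maximal cells cover a set $\mathcal S'\subseteq\mathcal S$ that misses $\OO(\eps M)$ monomials.

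To each of these cells, with upper right monomial $t$, assign a form $\phi_t$ of its level, and specialize it so that $\phi_t(\kappa(Q))$ is the coefficient of $t$ in the normal form of $Q$. For $u$ in this cell and $v\in\mathcal S'$, the entry $\phi_t(\kappa((t/u)v))$ of $H_2$ is $1$ if $v=u$ and $0$ if $v<u$. This gives a unitriangular submatrix of order $|\mathcal S'|$.
\end{proof}

\framed{\begin{algo}\label{algo:red}\textbf{Reducing Problem~\ref{pbm:interp} to Problem~\ref{pbm:toep}.}
\begin{enumerate}[\bf 1.]
\item Construct the matrix $H$ of Lemma~\ref{lem:relax}.
\item Append random mosaic rows to $H$, indexed by copies of $D$ and at most one shorter box of height $h$. Find by binary search the least multiple of $\eps|D|$ rows that gives a surjective matrix $A$.
\item Construct the circuit $P$ of Lemma~\ref{lem:approx} for $A$, and set $\Pi=\Id-AP$.
\item Take a random mosaic matrix $S$ with rows indexed by $\Theta(eq/\eps)$ copies of $\eps D$. Apply Lemma~\ref{lem:compress} to $S\Pi$ with the tile $\eps D$.
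\item By Proposition~\ref{prop:known}, choose a random solution $(\lambda_t)$ of the system: \eqref{eq:internal} holds, $Q=\sum_t\lambda_tf_t$ is supported on $\mathcal R$, and $\kappa(Q)=0$.
\item Check these equations. Return $Q$ if they hold and $Q\ne0$; otherwise report that there is no solution.
\end{enumerate}
\end{algo}}

\begin{prop}\label{prop:red}
Algorithm~\ref{algo:red} is correct and uses $\sO(\eps\varrho^{\omega-1}M)$ operations.
\end{prop}
\begin{proof}
In Step~2, surjectivity is tested by computing a generalized inverse $G$ and checking $gGA=g$ for a random $g$. By the transpose of Lemma~\ref{lem:random}, the number of new rows exceeds the codimension of the image of $H$ by less than $\eps|D|$. Padding with zeros, we may thus view $\mathcal Q$ as a subspace of $\ker A$ of codimension $\OO(\eps M)$.

Lemma~\ref{lem:approx} applies with $r=\OO(eq)$. The map $\Pi$ is the identity on $\ker A$, and $\Pi A=A(\Id-PA)$ has rank $\OO(e\eps M)$. So $\mathcal Q$ has codimension $\OO(e\eps M)$ in the image of $\Pi$. Choose the constant in Step~4 so that $S$ has more rows than this bound. By Lemma~\ref{lem:random}, either $S\Pi$ is injective or it has the same image as $\Pi$. In both cases, if $\mathcal Q\ne0$ then its image contains a nonzero element of $\mathcal Q$. Step~5 finds such an element with high probability.

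Steps~2 to~4 are dominated by logarithmically many uses of Theorem~\ref{thm:toep} in format $(\OO(q/\eps^2),\eps D)$, each of cost
\[
\sO\big((q/\eps^2)^\omega(\eps h)^{\omega-\delta_0}\eps a\big)
=\sO\big(\varrho^{\omega-1}M\,\eps^{1-\omega-\delta_0}h^{-\delta_0}\big).
\]
In Step~5 there are $\sO(q/\eps)$ indices $t$. The unknowns therefore form $\sO(\varrho)$ polynomials in $X$ of degree less than $\eps a$, that is, $\sO(\eps M)$ elements of $\K$. There are $\sO(M)$ equations. The first two groups of them form an array of $\sO(\varrho)\times\sO(\varrho)$ Toeplitz blocks. For the third, we compute the $\kappa(f_t)$ by Proposition~\ref{prop:known}(a), ignoring the entries of $f_t$ that belong to the appended rows, and then the $\sO(\varrho)$ vectors $\kappa(Y^jf_t)$ with $j<\eps h$. This gives a generator of length $\sO(\varrho)$ for the whole system, within the cost of Step~1. That cost is $\sO(\varrho^{\omega-1}M(\eps h)^{2-\omega})$. Proposition~\ref{prop:known}(b) then takes $\sO(\eps\varrho^{\omega-1}M+\varrho M)$ operations.

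Since $\delta_0\le\omega-2\le1$ and $h^{-\delta_0}=\OO(\eps^4)$, all these costs are $\sO(\eps\varrho^{\omega-1}M)$.
\end{proof}

This proves the first bound of Theorem~\ref{thm:interp}. Suppose now that the weights are positive, and let $\ell'$ be least with $\binom{\ell'+s+1}{s+1}>M$; note that $\ell'\ge m$. If $\ell'>\ell$, then $M/\varrho\ge\ell/(s+1)$ and we are done. Otherwise, we solve the instance with list size $\ell'$, all weights $1$, and $b=\ell'+1$. It has a solution, which satisfies the original condition (i) by \hyp2. For this instance $\tau=\Theta(\ell')$, so the cost is $\sO(\ell'^{\,s(\omega-1)-\delta}M)\subseteq\sO(\varrho^{\omega-1}M\ell^{-\delta})$.

\section{Solving Problem~\ref{pbm:toep} through systems of smaller displacement rank}\label{sec:solve}

In this section, $\eta=2^{-\Lambda}$ is a small constant, fixed in Section~\ref{subsec:cost}. Until then, \emph{the constants in $\OO(\cdot)$ are absolute}; in particular they do not depend on $\eta$. The sides $a,h$ of $D$ are powers of two, at least $\eta^{-3}$. We let $J$ be least with $(1+\eta)^J\ge1/\eta$, and we assume $r\ge(1+1/\eta)^{J+2}$. The \emph{price} of the format $(r,D)$ is $(rh)^\omega a$. Up to logarithmic factors, it is the cost of Problem~\ref{pbm:toep} by Proposition~\ref{prop:known}.

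The recursion alternates between Problem~\ref{pbm:toep} and the following one, in which the product is not truncated. The absolute constants $c_0$ and $c_1$ are determined, in this order, by Lemmas~\ref{lem:border} and~\ref{lem:div}.

\framed{\begin{pbm}\label{pbm:div}\textsc{ApproximateDivision}, in format $(r,D)$

\medskip\noindent\emph{Input:} the layout $\bR$ of $r$ copies of $D$, a $D$-aligned layout $\bV$ of area at most $4r|D|$, and a symbol $F$ such that $B:u\mapsto uF$ maps $\K^{\bR}$ into $\K^{\bV}$.

\medskip\noindent\emph{Output:} an $\eta D$-aligned circuit $L$ with $\OO(\Lambda)$ registers, $D$-weight $\OO(\Lambda r)$, and area $\OO(\Lambda r|D|)$, such that
\[
\dim\ker B\le c_0\eta r|D|\quad\Longrightarrow\quad\rank(BL-\Id)\le c_1\eta r|D| .
\]
\end{pbm}}

\subsection{Reducing Problem~\ref{pbm:toep} to Problem~\ref{pbm:div}}

\begin{lem}\label{lem:inv}
Problem~\ref{pbm:toep} in format $(r,D)$ reduces to $\OO(\Lambda)$ instances of Problem~\ref{pbm:div} of format $(\OO(r),D)$ and $\OO(\Lambda)$ instances of Problem~\ref{pbm:toep} of format $(\OO(\Lambda r/\eta),\eta D)$.
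\end{lem}
\begin{proof}
Let $S$ be a random matrix of format $(r,D)$. For $0\le i\le1/\eta$, let $S_i$ consist of its first $\lceil i\eta r\rceil$ block columns, let $\sigma_i$ be the number of columns of $S_i$, and let $F_i$ be the symbol of $A_i=[A\ S_i]$. Lemma~\ref{lem:random}, applied to $\ker A$, gives
\begin{equation}\label{eq:ranks}
\rank A_i=\min(r|D|,\ \rank A+\sigma_i).
\end{equation}
Each entry of $uF_i$ is supported in $D$ and its eight neighbouring tiles. Let $o$ range over the vectors supported in these neighbours. Then $B_i:(u,o)\mapsto uF_i+o$ is an instance of Problem~\ref{pbm:div} with between $r$ and $17r$ row tiles, and it is injective if $A_i$ is. It maps $(u,\,uA_i-uF_i)$ to $uA_i$. Restricting the input and the output of the circuit returned for $B_i$ thus gives a circuit $L_i$ for which $E_i=\Id-A_iL_i$ has rank at most $17c_1\eta r|D|$ whenever $A_i$ is injective.

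To \emph{test} $i$, apply Lemma~\ref{lem:correct} to $E_i$ with the tile $\eta D$ and $\nu=\lceil17c_1r/\eta\rceil$, and check $E_iG_{E_i}E_i=E_i$ on a random vector. The test accepts if $A_i$ is injective, as it is for $i=1/\eta$. If it accepts, then $\rank E_i=\OO(\eta r|D|)$. With $\OO(\Lambda)$ tests, bisection finds an accepted $i$ such that $i=0$ or $i-1$ is rejected.

If $i-1$ is rejected, then $\sigma_{i-1}<\dim\ker A$ by~\eqref{eq:ranks}. In either case, \eqref{eq:ranks} shows that the column spaces of $A$ and $S_i$ meet in dimension at most $2\eta r|D|$. Write $A_iL_i=AL'+S_iL''$, so that
\[
A-AL'A=S_iL''A+E_iA .
\]
The left-hand side sends every column vector annihilated by $E_iA$ into both column spaces. Its rank is therefore $\OO(\eta r|D|)$, and one more use of Lemma~\ref{lem:correct} gives a generalized inverse of $A$. All circuits involved have $\eta D$-weight $\OO(\Lambda r/\eta)$.
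\end{proof}

\subsection{Bordering an invertible matrix}

Let $A$ be an invertible mosaic matrix from $\bR$ to $\bW$ with symbol $F$, and assume that we can multiply vectors by $A^{-1}$. Suppose that $\bR$ and $\bW$ have $p\ge1/\eta$ boxes altogether, all of height $h$. Suppose also that their lengths are multiples of $\eta a$, are at least $a$, and sum to at most $3pa$.

Let $\bR^+$ be obtained by extending each box of $\bR$ by $\eta a$ to the right, and $\bW^-$ by removing the first $\eta a$ columns of each box of $\bW$. Let $\bV$ be a layout of at most $\eta p$ boxes of height $h$, whose lengths are multiples of $\eta a$ and sum to at most $\eta pa$. We consider a matrix
\[
A^+=[U\ V],
\]
where $U$ is mosaic from $\bR^+$ to $\bW^-$ with symbol $F$, and $V$ is mosaic from $\bR^+$ to $\bV$ with some symbol $F'$. Set
\[
D'=[0,\eta a)\times[0,\eta^2h),\qquad r'=p/\eta^2,\qquad\sigma=r'|D'|=\eta p|D| .
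\]
In the next lemma it is essential that the format $(r',D')$, of price $\eta(ph)^\omega a$, involves no hidden constant.

\begin{lem}\label{lem:border}
Assume $\dim\ker A^+\le\eta\sigma$. One instance of Problem~\ref{pbm:div} of format $(r',D')$ yields an $\eta D'$-aligned circuit $L$ of $D'$-weight $\OO(\Lambda r')$ such that $\rank(A^+L-\Id)=\OO(\eta\sigma)$.
\end{lem}
\begin{proof}
Call a subspace \emph{large} if it has codimension $\OO(\eta\sigma)$. As $A$ is invertible, $U$ is surjective, and $\ker U$ has dimension $|\bR^+|-|\bW^-|=\sigma$. We first parametrize a large subspace of $\ker U$.

For a box $[x_0,x_1)\times[y_0,y_0+h)$ and $0\le j<\eta^{-2}$, let $y=y_0+j\eta^2h$. If the box belongs to $\bR$, take the row monomial $t=X^{x_1}Y^y$ and set $\psi_t=t-\rho_t$, with the notation of~\eqref{eq:rho}. If it belongs to $\bW$, take the column monomial $t=X^{x_0}Y^y$ and set $\psi_t=\rho_t$. Then $[\psi_tF]_{\bW}$ is $0$ in the first case and $t$ in the second. This defines $r'$ monomials $t$. For $\lambda\in(\K^{D'})^{r'}$ put
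\[
\psi(\lambda)=\sum_t\lambda_t\psi_t,\qquad\lambda\Psi=[\psi(\lambda)]_{\bR^+}.
\]
Write $\psi_tF=[\psi_tF]_{\bW}+g_t+g'_t$, where $g_t$ collects, in each entry, the terms whose $X$-exponent is less than the $x_0$ of the corresponding box. Let $\mathcal L_0$ be the space of those $\lambda$ for which
\[
\psi(\lambda)\in\K^{\bR^+}\quad\text{and}\quad\Big[\sum_t\lambda_tg'_t\Big]_{\bW}=0 .
\]
The first condition concerns only strips of height $\eta^2h$ above $\bR^+$. Terms of $g'_t$ can enter $\bW$ only from below, so the second concerns only strips of that height at the bottom of $\bW$. These strips have area $\OO(pa\eta^2h)=\OO(\eta\sigma)$, so $\mathcal L_0$ is large. For $\lambda\in\mathcal L_0$,
\begin{equation}\label{eq:left}
[\psi(\lambda)F]_{\bW}=\sum_{t\text{ column monomial}}\lambda_tt+\Big[\sum_t\lambda_tg_t\Big]_{\bW}.
\end{equation}
This is supported in the columns removed from $\bW$, so $\lambda\Psi\in\ker U$.

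Moreover, $\Psi$ is injective on $\mathcal L_0$. Let $\lambda\ne0$, and let $i$ be the largest $X$-exponent in the $\lambda_t$. Consider the terms of exponent $x_1+i$ in $\psi(\lambda)$ and those of exponent $x_0+i$ in~\eqref{eq:left}. The products $\lambda_t\rho_t$ do not reach the former, and the products $\lambda_tg_t$ do not reach the latter. What remains comes from the $\lambda_tt$, which have disjoint supports, so it is not zero. Thus $\mathcal L_0\Psi$ is a large subspace of $\ker U$.

Now let $B$ be the map $\lambda\mapsto\sum_t\lambda_t[\psi_tF']_{\bV}$. Its values lie in $\bV$ extended by its outer $D'$-rims, a layout of area at most $4\sigma$. So $B$ is an instance of Problem~\ref{pbm:div} of format $(r',D')$. The $D'$-weight of $\bV$ is at most $p+p/\eta\le2\eta r'$, so its rims have area $\OO(\eta\sigma)$. By~\eqref{eq:rim}, $\lambda B=\lambda\Psi V$ on a large subspace $\mathcal L_1$ of $\mathcal L_0$. Since $\Psi$ embeds $\mathcal L_1\cap\ker B$ in $\ker A^+$, we get $\dim\ker B\le c_0\eta\sigma$ for an absolute constant $c_0$. This is the definition of $c_0$. The circuit $L_B$ returned for $B$ therefore satisfies $\rank(BL_B-\Id)\le c_1\eta\sigma$.

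Lemma~\ref{lem:approx} with $e=2\Lambda$ gives an $\eta^2D$-aligned circuit $P$ with $\rank(P-A^{-1})=\OO(\eta\sigma)$. Its $D$-weight is $\OO(\Lambda p)$, so its $D'$-weight is $\OO(\Lambda r')$. Padding vectors with zeros where needed, define
\[
(g,v)L=gP+(v-gPV)L_B\Psi\qquad(g\in\K^{\bW^-},\ v\in\K^{\bV}).
\]
For $u\in\K^{\bR^+}$, let $(g,v)=uA^+$ and $z=u-gA^{-1}$, so that $z\in\ker U$. For $u$ in a large subspace we have $gP=gA^{-1}$, and $z=\lambda\Psi$ for some $\lambda\in\mathcal L_1$ with $\lambda BL_B=\lambda$. Then $v-gPV=zV=\lambda B$, and $uA^+L=gA^{-1}+\lambda\Psi=u$.
\end{proof}

\subsection{Solving Problem~\ref{pbm:div}}

Let $r_J$ be the least multiple of $(1+1/\eta)^J$ that is at least $r$, and put $r_j=(1+\eta)^{j-J}r_J$ for $0\le j\le J$. These are integers, and
\[
r_J\le(1+\eta)r,\qquad 1/\eta\le\eta r/2\le r_0\le2\eta r .
\]
Assume that $\dim\ker B\le c_0\eta r|D|$. Add zero rows to $F$ so that it has $r_J$ rows, and let $\bR^*$ consist of $r_J$ copies of $[0,(1+\eta)a)\times[0,h)$. On $\K^{\bR^*}$, the kernel of $u\mapsto uF$ has dimension at most $(c_0+3)\eta r|D|$.

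Let $F_0$ be the symbol of a random mosaic matrix from $\bR^*$ to one box of height $h$ and length $\lceil(c_0+3)\eta r\rceil a$. By Lemma~\ref{lem:random}, the untruncated map $u\mapsto(uF,uF_0)$ is injective on $\K^{\bR^*}$. Its values lie in a $D$-aligned layout $\bV^*$ of area $\OO(r|D|)$, in which $uF_0$ occupies one box of area $\OO(\eta r|D|)$.

Let $W_j=[0,r_ja)\times[0,h)$, and let $S$ be a random mosaic matrix from $\bV^*$ to $W_J$. The map $u\mapsto(uF,uF_0)S$ is mosaic, because its first factor involves no truncation. We consider two families of its square submatrices:
\begin{itemize}
\item $A_j$ has as rows the first $r_j$ boxes, shortened to length $a$, and as columns $W_j$;
\item $A'_j$ has as rows the first $r_j$ boxes, of length $(1+\eta)a$, and as columns $W_{j+1}$.
\end{itemize}
All of them are invertible by Lemma~\ref{lem:random}.

\framed{\begin{algo}\label{algo:div}\textbf{Solving Problem~\ref{pbm:div}.}
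\begin{enumerate}[\bf 1.]
\item Choose $F_0$ and $S$, and compute the common symbol of the $A_j$ and $A'_j$.
\item Obtain $A_0^{-1}$ from Problem~\ref{pbm:toep}, with tiles of length $a$ and height $\eta^2h$.
\item For $j=0,\dots,J-1$, use Lemma~\ref{lem:border} followed by Lemma~\ref{lem:correct}
\begin{enumerate}[(a)]
\item to pass from the inverse of $A_j$ to that of $A'_j$;
\item to pass from the inverse of $(A'_j)^T$ to that of $A_{j+1}^T$.
\end{enumerate}
\item Construct the circuit $P$ of Lemma~\ref{lem:approx} for $A_J$, with $e=\Lambda$.
\item Return the circuit $L$ that maps $v$ to the first $r$ entries of $(v,0)SP$.
\end{enumerate}
\end{algo}}

\begin{lem}\label{lem:div}
Algorithm~\ref{algo:div} is correct. If its input has price $\pi$, its calls to Problem~\ref{pbm:div} have total price at most $\frac2\omega(1+\eta)^6\pi$, and its calls to Problem~\ref{pbm:toep} have total price $\OO(\Lambda^3\eta\,\pi)$.
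\end{lem}
\begin{proof}
In both parts of Step~3, Lemma~\ref{lem:border} is used with $p=r_j+1$. In (a), we take $\bV=W_{j+1}\setminus W_j$, a single box of length $\eta r_ja$. Then $A^+$ is $A'_j$ with $\eta|D|$ columns removed. In (b), transposition reflects the boxes, so removing the first $\eta a$ columns of each column box brings the $r_j$ boxes back to length $a$. We take for $\bV$ the reflections of the $\eta r_j$ new boxes of $A_{j+1}$. Then $A^+$ is $A_{j+1}^T$ with $\eta|D|$ rows added.

In both cases $\dim\ker A^+\le\eta|D|\le\eta\sigma$, so the lemma applies. Ignoring the removed columns or the added rows, we get an inverse of the target matrix up to an error of rank $\OO(\eta\sigma)$. Lemma~\ref{lem:correct}, with the tile $\eta D'$ and $\nu=\OO(r'/\eta)$, turns it into the exact inverse. This takes one instance of Problem~\ref{pbm:toep} of format $(\OO(\Lambda r'/\eta),\eta D')$, whose price is $\OO(\Lambda^3\eta)$ times that of $(r',D')$.

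In Step~4, $A_JP-\Id$ is similar to $PA_J-\Id$, so it has rank $\OO(\eta r|D|)$. If $u\in\K^{\bR}$ satisfies $uF_0=0$ and $uA_JP=u$, then $uBL=u$. Hence $\rank(BL-\Id)\le c_1\eta r|D|$, where $c_1$ depends only on $c_0$. This is the definition of $c_1$. The size bounds on $L$ come from Lemma~\ref{lem:approx} alone, so no constant accumulates along the recursion. If $\ker B$ is too large, we run the same steps with the same formats; the result is a circuit of the same shape, and nothing more is required.

By convexity, $r_{j+1}^\omega-r_j^\omega\ge\omega\eta\,r_j^\omega$. The $2J$ calls to Problem~\ref{pbm:div} therefore have total price
\[
2\sum_{j<J}\eta\,(r_j+1)^\omega h^\omega a
\;\le\;\frac2\omega(1+\eta)^3\,r_J^\omega h^\omega a
\;\le\;\frac2\omega(1+\eta)^6\,\pi .
\]
The corrections cost $\OO(\Lambda^3\eta)$ times as much, and the call in Step~2 has price at most $4\eta^2\pi$.
\end{proof}

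\subsection{Cost analysis}\label{subsec:cost}

We now prove Theorem~\ref{thm:toep}. Since $\omega-\delta_0\ge1$, exchanging $X$ and $Y$ lets us assume $h\le a$. We may also assume that $a$ and $h$ are powers of two. Indeed, let $D$ be obtained by rounding them up. The original box is the intersection of $D$ with a translate of $D$, so truncation to it is a product of two truncations to tiles. The matrix $A$, padded with zeros, is thus computed by a $D$-aligned circuit of weight $\OO(r)$, and Lemma~\ref{lem:correct} with $\nu=r$ reduces it to format $(\OO(r),D)$. Finally, cutting the tiles into a constant number of horizontal strips makes $r$ as large as required. If $h$ is too small for this, Proposition~\ref{prop:known} suffices.

Give an instance of Problem~\ref{pbm:div} a \emph{value} equal to its price, and an instance of Problem~\ref{pbm:toep} a value $\eta^{-1/2}$ times its price. By Lemmas~\ref{lem:inv} and~\ref{lem:div}, the total value of the calls made by an instance, divided by its own value, is at most
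\[
\OO(\Lambda\eta^{1/2}+\Lambda^4\eta)\qquad\text{or}\qquad\frac2\omega(1+\eta)^6+\OO(\Lambda^3\eta^{1/2}),
\]
respectively. Fix $\eta$ so small that both are at most $\theta=1/2+1/\omega<1$. From now on constants may depend on $\eta$.

We stop the recursion at depth $d$. There, Problem~\ref{pbm:toep} is solved by Proposition~\ref{prop:known}: in format $(r,D)$, its matrix is an $rh\times rh$ array of Toeplitz blocks of order $a$. For Problem~\ref{pbm:div}, we invert $A_J$ in the same way and skip Steps~2 and~3. Up to logarithmic factors, each of these inversions costs at most the value of its instance. Together they take $\sO(\theta^d(rh)^\omega a)$ operations.

It remains to count the other work. Inspection of the constructions gives a constant $C$ such that an instance of format $(\bar r,\bar D)$ has the following properties.
\begin{itemize}
\item It makes at most $C$ calls. Their formats have between $\bar r$ and $C\bar r$ tiles, after padding with zero blocks if necessary, and the sides of these tiles are between $\eta^3$ and $1$ times those of $\bar D$.
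\item It performs at most $C$ products of at most $C\bar r$ vectors by mosaic matrices between $\eta^3\bar D$-aligned layouts of area at most $C\bar r|\bar D|$.
\item It applies generalized inverses returned by its calls at most $C$ times, each time to at most $C\bar r$ vectors.
\end{itemize}
In particular, the standing assumptions hold throughout if $h\ge\eta^{-3(d+1)}$.

By the remark after Lemma~\ref{lem:correct}, applying a generalized inverse or its transpose follows a single branch of the recursion. It uses a bounded number of circuits at each level, and ends with one inverse at depth $d$. If the latter has format $(\bar r,\bar D)$, then by Proposition~\ref{prop:known}(a) it is applied to $\bar r$ vectors in
\[
\sO(\bar r^{\,\omega-2}\cdot\bar rh\cdot\bar rah)=\sO(\bar r^{\,\omega}h^2a)
\]
operations. The number of instances, the number of vectors divided by $r$, and the ratios $\bar r/r$ are all at most $C^{\OO(d+1)}$. So for some constant $C_1\ge2$, the total cost, including the application of the result to $r$ vectors, is
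\[
\sO\big(\theta^d\,r^\omega h^\omega a+C_1^d\,r^\omega h^2a\big).
\]
Take $d=\lfloor\gamma\log_2h\rfloor$, where
\[
\gamma=\min\Big(\frac1{6\Lambda},\ \frac{\omega-2}{2\log_2C_1}\Big).
\]
Then $h\ge\eta^{-3(d+1)}$ as soon as $h\ge\eta^{-6}$, and smaller $h$ are covered by Proposition~\ref{prop:known}. Theorem~\ref{thm:toep} follows with
\[
\delta_0=\min\big(\gamma\log_2(1/\theta),\ (\omega-2)/2\big)>0 .
\]
Since $\omega\le3$, the constant $C_1$ can be taken to depend only on $\eta$. The choices of $\eta$, $\theta$, and $\gamma$ made for $\omega_0$ are then valid for all $\omega\in[\omega_0,3]$.

\section{Applications to Reed-Solomon decoding and plane curves}\label{sec:appl}

The interpolation step of the Guruswami-Sudan algorithm~\cite{GS} is Problem~\ref{pbm:interp} with $s=1$, equal multiplicities $m$, and weight $k$, where $k+1$ is the dimension of the code. Here $\varrho=\ell+1$ and $M=\binom{m+1}2n$, so Theorem~\ref{thm:interp} gives the last line of Table~\ref{tab}.

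\begin{cor}
If $k\ge1$ and \hyp1 and \hyp2 hold, the interpolation step of the Guruswami-Sudan algorithm can be performed over any field, with probability at least $1/2$, using $\sO(\ell^{\omega-1-\delta}m^2n)$ operations.
\end{cor}

Taking $m=k=1$ and $b=\ell+1$, and searching for the least feasible $\ell\le\lceil\sqrt{2n}\,\rceil$ by bisection, gives the first part of the next statement. The second part is Theorem~\ref{thm:toep} with $r=1$ and $h\le\sqrt N$. For both problems, displacement rank methods give the exponent $(\omega+1)/2$.

\begin{cor}
A plane curve of least degree through $n$ points with distinct abscissas can be found in $\sO(n^{(\omega+1-\delta)/2})$ operations. A two-level Toeplitz system of order $N$, singular or not, can be solved in $\sO(N^{(\omega+1-\delta_0)/2})$ operations. Both algorithms succeed with probability at least $1/2$.
\end{cor}

These results show that the exponent $\omega-1$ is not optimal, but they do not identify the right one. The natural goals for Problem~\ref{pbm:interp} are $\sO(\varrho M)$, the size of an interpolation basis, and ultimately $\sO(M)$. We prove neither. Each level of our recursion saves a constant factor but divides the height of the tiles by a much larger constant, and this is what keeps $\delta$ small.

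For Problem~\ref{pbm:toep}, a quasi-linear bound would have strong consequences. Any $h\times h$ matrix $(g_{j,i})$ is the mosaic matrix with symbol $\sum g_{j,i}X^iY^{-j}$ from the box $\{0\}\times[0,h)$ to the box $[0,h)\times\{0\}$. By the first paragraph of Section~\ref{subsec:cost}, it reduces to an instance with $r=\OO(1)$ and both sides $\OO(h)$. A quasi-linear algorithm for such instances would therefore solve dense linear systems of order $h$ in $\sO(h^2)$ operations.

\end{document}
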